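\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bd}{\mathbf d}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title[A heat-flow barrier in the Wasserstein space]{A heat-flow barrier for Hamilton-Jacobi equations in the Wasserstein space: non-convex Hamiltonians and common noise}
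\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the results of Daudin, Jackson and Seeger on comparison, existence and particle approximation for semilinear Hamilton-Jacobi equations on the space of probability measures on the torus. The equations have idiosyncratic and common noise, the Hamiltonian need not be convex, and the data are Lipschitz only for the $1$-Wasserstein distance. We compare a semicontinuous sub- or supersolution directly with the classical solution of the $N$-particle equation. The penalization is an explicit average, along the heat flow, of a smoothed $1$-Wasserstein distance. The proof needs no Crandall-Ishii lemma, no mollification of the data, and no estimate on the particle equation beyond a Lipschitz bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

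Let $\cP$ be the space of probability measures on the torus $\T^d$, and let $a_0\ge0$. We study the problem
\begin{equation}\label{hjb}\tag{HJB}
\begin{cases}
\displaystyle-\partial_tU-(1+a_0)\int\tr(D_xD_mU)\,dm-a_0\iint\tr(D_{mm}U)\,dm\,dm+\int H(x,D_mU,m)\,dm=0,\\[1mm]
U(T,m)=G(m),
\end{cases}
\end{equation}
for $U:[0,T]\times\cP\to\R$. It is the dynamic programming equation of mean field control when $H$ is convex in its second argument, and of zero-sum games of mean field type when it is not. Its $N$-particle counterpart, set on $[0,T]\times(\T^d)^N$, is
\begin{equation}\label{hjbn}\tag{$\mathrm{HJB}_N$}
-\partial_tV^N-\cL^NV^N+\frac1N\sum_{i=1}^NH(x^i,ND_{x^i}V^N,m^N_{\bx})=0,\qquad V^N(T,\bx)=G(m^N_{\bx}),
\end{equation}
where $m^N_{\bx}=\frac1N\sum_i\delta_{x^i}$ and $\cL^N=\sum_i\Delta_{x^i}+a_0\sum_{i,j}\tr D_{x^ix^j}$.

Daudin, Jackson and Seeger \cite{DJS} proved that \eqref{hjb} has a comparison principle for semicontinuous viscosity sub- and supersolutions, that a solution exists, and that $V^N$ converges to it. They assume only Lipschitz conditions in the $1$-Wasserstein distance $\bd_1$. The purpose of this note is to prove these results, with the same hypotheses and the same notion of solution, by an elementary argument.

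\subsection{Earlier approaches to comparison}
The basic difficulty is that $\bd_1$ is not a test function, while the usual smooth metrics are too weak to control the Hamiltonian.

\smallskip\noindent\emph{Weak metrics.}
Soner and Yan \cite{SY} double variables in a negative Sobolev norm. Bayraktar, Ekren and Zhang \cite{BEZ} include common noise by turning it into a finite-dimensional Laplacian and applying the Crandall-Ishii lemma. Both works need Lipschitz continuity in the weak metric. In \cite{DJS} this requirement is removed by mollifying $H$ and $G$ and constructing regular approximate solutions, which rests on estimates, uniform in $N$, for derivatives of $V^N$ of high order. Later Crandall-Ishii lemmas on the Wasserstein space \cite{BEHZ1,BEHZ2} reach semicontinuous solutions and state-dependent common noise, under structural assumptions on the Hamiltonian.

\smallskip\noindent\emph{Singular penalizations.}
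One may instead use a less regular distance and force the optimizers to have densities, through an entropy \cite{DS,BL} or an $L^2$ norm \cite{CJS1,CJS2}. The idiosyncratic noise then gives a term of good sign. These works have no common noise, and the singular test functions must be either built into the definition or justified by a further approximation.

\smallskip\noindent\emph{Particle approximations.}
For convex $H$, the authors of \cite{CGKPR} build test functions from $V^N$, using its convergence, which is known from control theory. Quantitative comparisons between $V^N$ and $U$ in the presence of common noise are made in \cite{BEZrate,CDJM,DJSrate}.

\subsection{Our results}
We show that there are numbers $\delta_N\to0$ such that every subsolution $U^1$ and every supersolution $U^2$ satisfy
\[
U^1(t,m^N_{\bx})-\delta_N\le V^N(t,\bx)\le U^2(t,m^N_{\bx})+\delta_N\qquad(t>0).
\]
A slightly more precise form of this estimate gives comparison and convergence at once. Its proof consists of Sections \ref{sec.est} and \ref{sec.comp}, and the only PDE result it quotes is the classical solvability of a semilinear heat equation. We also reprove existence and the propagation of regularity. Two side assertions in the first arXiv version of \cite{DJS} need qualification; see Remarks \ref{rmk.zero} and \ref{rmk.time}.

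\subsection{Proof strategy}
Let $P_s=e^{s\Delta}$. Disregarding smoothness, our penalization is
\[
\Psi(\theta,\mu-\nu)=L\,\bd_1(P_\theta\mu,P_\theta\nu)+\int_0^\theta A(r)\,\bd_1(P_{\theta-r}\mu,P_{\theta-r}\nu)\,dr,
\]
where $\theta$ is the remaining time. By Duhamel's formula, the linear part of the doubled equation applied to $\Psi$ equals $A(\theta)\bd_1(\mu,\nu)$. The derivative of $\Psi$ is an average of Lipschitz functions smoothed by the heat flow, so its Hessian in $x$ is $O(\theta^{-1/2})$. The two Hamiltonian terms therefore differ by $O(\theta^{-1/2})\bd_1(\mu,\nu)$, and the weight $A(r)=\mathrm{const}\cdot r^{-1/2}$ absorbs them for a short time. This uses nothing about $\bd_1$ except that its derivative is $1$-Lipschitz, so we may replace it by a soft maximum over finitely many Lipschitz functions.

We use $\Psi$ to compare a subsolution with $V^N$. Since $V^N$ is a classical solution, it can be put inside the test function. The time derivative and the common noise term then cancel exactly, which is why the Crandall-Ishii lemma is not needed. The uniform Lipschitz bound on $V^N$ lets us repeat the short-time step until $[0,T]$ is covered.

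Several ingredients are borrowed. The change of variables is from \cite{BEZ}, and the plan of placing an approximate solution between $U^1$ and $U^2$ is from \cite{CGKPR,DJS}. A penalization whose dissipation controls a stronger norm is the idea behind the strong $B$-condition of Crandall and Lions \cite{CL}; our $\Psi$ is a non-Hilbertian version of it. The approximation of Wasserstein distances by finitely many potentials appears in \cite{FHS}. We have not seen the barrier $\Psi$, or the resulting proof, in the literature.

\subsection{Outlook}
Like \cite{DJS}, we need non-degenerate idiosyncratic noise, and common noise with constant coefficients. The argument says nothing about degenerate or fully nonlinear equations.

\section{Preliminaries and main results}

\subsection{Basic notation}
We write $\ip{f,q}=\int f\,dq$, and $m^z$ for the image of $m$ under $x\mapsto x+z$. The letter $q$ always denotes a difference of two probability measures. For $k\ge1$, let $|f|_k$ be the supremum of $|\partial_{e_1}\cdots\partial_{e_j}f(x)|$ over $x\in\T^d$, $1\le j\le k$ and unit vectors $e_1,\dots,e_j$, and set
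\[
|q|_{-k}=\sup\{\ip{f,q}:f\in C^\infty(\T^d),\ |f|_k\le1\}.
\]
Thus $|f|_1$ is the Lipschitz constant and $|\mu-\nu|_{-1}=\bd_1(\mu,\nu)$. In general $|q|_{-k}$ is translation invariant and equivalent to the dual norm $\|q\|_{C^{-k}}$ of $C^k(\T^d)$. Differentiating the Gaussian kernel gives
\begin{equation}\label{heat}
|P_sf|_k\le|f|_k,\qquad|P_sf|_{k+1}\le s^{-1/2}|f|_k\qquad(0<s\le1).
\end{equation}
The space $(\cP,\bd_1)$ is compact. With the law of large numbers, this gives
\[
\eps_N:=\max_{m\in\cP}\min_{\bx\in(\T^d)^N}\bd_1(m,m^N_{\bx})\longrightarrow0.
\]

The linear derivative $\delta\Phi/\delta m$ is a function of $x$, defined up to a constant, and $D_m\Phi=D_x\,\delta\Phi/\delta m$. Suppose that $\Phi(m)=F(\ip{f_1,m},\dots,\ip{f_n,m})$ with $F$ and the $f_j$ smooth. Then $\varphi:=\delta\Phi/\delta m=\sum_j\partial_jF\,f_j$, and the chain rule gives, at $m=m^N_{\bx}$,
\begin{equation}\label{proj}
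ND_{x^i}\big[\Phi(m^N_{\bx})\big]=D\varphi(x^i),\qquad
\sum_i\Delta_{x^i}\big[\Phi(m^N_{\bx})\big]=\ip{\Delta\varphi,m}+\frac1N\sum_{j,l}\partial_{jl}F\,\ip{Df_j\cdot Df_l,m}.
\end{equation}

\subsection{Viscosity solutions}
We use the definition of \cite{DJS}. Put
\[
\ov U(t,z,m)=U(t,m^z),\qquad\cH(z,m,\varphi)=\int H\big(x+z,D\varphi(x),m^z\big)\,m(dx).
\]
A \emph{test function} is a continuous $\Phi:[0,T]\times\T^d\times\cP\to\R$ for which $\partial_t\Phi$, $D_z\Phi$, $D^2_z\Phi$, $D_m\Phi$ and $D_xD_m\Phi$ exist and are continuous.

\begin{defn}\label{def.visc}
An upper semicontinuous $U:[0,T]\times\cP\to\R\cup\{-\infty\}$ is a \emph{subsolution} of \eqref{hjb} if $U(T,\cdot)\le G$ and the following holds. If $\Phi$ is a test function and $\ov U-\Phi$ has a finite local maximum at $(t,z,m)$ with $0<t<T$, then at that point
\begin{equation}\label{sub}
-\partial_t\Phi-a_0\Delta_z\Phi-\ip{\Delta\varphi,m}+\cH(z,m,\varphi)\le0,\qquad\varphi=\frac{\delta\Phi}{\delta m}(t,z,m,\cdot).
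\end{equation}
\emph{Supersolutions} are defined symmetrically, and a \emph{solution} is both.
\end{defn}

By a cutoff in $t$, it is enough that $\Phi$ be defined for times near the contact time. Note also the symmetry
\begin{equation}\label{sym}
U\text{ is a supersolution for }(H,G)\iff-U\text{ is a subsolution for }\big(-H(x,-p,m),-G\big).
\end{equation}

\subsection{Main results}
The following assumption is in force throughout.

\begin{assumption}\label{ass}
There are $C_G,C_H>0$ such that $G$ is $C_G$-Lipschitz for $\bd_1$ and
\[
|H(x,p,m)-H(x',p',m')|\le C_H(1+|p|+|p'|)\big(|x-x'|+|p-p'|+\bd_1(m,m')\big).
\]
\end{assumption}

Until Section \ref{sec.reg}, $C$ denotes a constant depending only on $C_G$, $C_H$, $T$, $d$, $a_0$ and $\sup|H(\cdot,0,\cdot)|$.

\begin{thm}[Existence]\label{thm.exist}
Equation \eqref{hjb} has a solution $U$ with
\[
|U(t,m)-U(t',m')|\le C\big(|t-t'|^{1/2}+\bd_1(m,m')\big).
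\]
\end{thm}

\begin{thm}[Comparison]\label{thm.comp}
If $U^1$ is a subsolution and $U^2$ is a supersolution, then $U^1\le U^2$ in $(0,T]\times\cP$. The inequality also holds at $(0,m)$ provided that
\begin{equation}\label{zero}
U^1(0,m)=\limsup_{t\downarrow0,\,m'\to m}U^1(t,m'),\qquad U^2(0,m)=\liminf_{t\downarrow0,\,m'\to m}U^2(t,m').
\end{equation}
In particular, the solution is unique on $[0,T]\times\cP$.
\end{thm}

\begin{rmk}\label{rmk.zero}
Condition \eqref{zero} is not written in \cite{DJS}, but some such convention is necessary. Definition \ref{def.visc} imposes no equation at $t=0$, so adding $1$ to a solution on $\{t=0\}$ produces a subsolution. If one imposes the viscosity inequalities at $t=0$ as well, then \eqref{zero} can be dropped: in Proposition \ref{prop.step}, take $t_0=t_1-\tau$ even when it is negative, and maximize over $t\ge0$.
\end{rmk}

\begin{thm}[Convergence]\label{thm.conv}
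The solutions $V^N$ of \eqref{hjbn} and $U$ of \eqref{hjb} satisfy
\[
\lim_{N\to\infty}\ \sup_{t,\bx}|V^N(t,\bx)-U(t,m^N_{\bx})|=0.
\]
\end{thm}

\begin{thm}[Regularity]\label{thm.reg}
Let $k\ge1$. Suppose that $G$ is Lipschitz for $C^{-k}$. Suppose also that, for each $r>0$, the functions $H(\cdot,\cdot,m)$ are bounded in $C^k(\T^d\times B_r)$ uniformly in $m$, and $H(x,p,\cdot)$ is Lipschitz for $C^{-k}$ uniformly in $(x,p)\in\T^d\times B_r$. Then $U(t,\cdot)$ is Lipschitz for $C^{-k}$, uniformly in $t$. If $k\ge2$ and $a_0=0$, then $U$ is also Lipschitz in $t$.
\end{thm}

\section{A uniform estimate for \texorpdfstring{\eqref{hjbn}}{the particle equation}}\label{sec.est}

Set $R=(1+C_G)e^{7C_HT}$. The next lemma is standard; compare \cite[Section 3]{DJS}, and \cite[Section 3]{CJS2} for the doubling argument used here.

\begin{lem}\label{lem.lip}
Equation \eqref{hjbn} has a continuous solution $V^N$ that is $C^{1,2}$ for $t<T$. It is the only continuous viscosity solution, and
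\begin{equation}\label{lip}
|V^N(t,\bx)-V^N(s,\by)|\le R\,\bd_1(m^N_{\bx},m^N_{\by})+C|t-s|^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
First replace $p$ in $H$ by its projection onto the closed ball of radius $R$, which preserves Assumption \ref{ass}. Then \eqref{hjbn} is uniformly parabolic with constant coefficients, its nonlinearity is bounded and globally Lipschitz, and its terminal datum is Lipschitz. Such an equation has a continuous solution that is $C^{1,2}$ for $t<T$, by a contraction argument in Duhamel's formula and the interior Schauder estimates \cite{LSU}.

View $V^N$ as a periodic function on $(\R^d)^N$. For $\eps>0$ put
\[
\lambda(t)=(1+C_G)e^{7C_H(T-t)},\qquad\omega(\bx,\by)=\frac1N\sum_i\big(|x^i-y^i|^2+\eps\big)^{1/2},
\]
and take a maximum point of $V^N(t,\bx)-V^N(t,\by)-\lambda(t)\omega(\bx,\by)$. Suppose that $t<T$ there. Then $ND_{x^i}V^N$ has the same value $p^i$ at $\bx$ and $\by$, and $|p^i|\le\lambda$. Translating $\bx$ and $\by$ together shows that $D^2V^N(t,\bx)\le D^2V^N(t,\by)$. The equation now gives
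\[
7C_H\lambda\omega=-\lambda'\omega\le\frac1N\sum_i\big[H(y^i,p^i,m^N_{\by})-H(x^i,p^i,m^N_{\bx})\big]\le2C_H(1+2\lambda)\omega\le6C_H\lambda\omega,
\]
which is absurd. So the maximum is attained at $t=T$, where it is nonpositive. Letting $\eps\to0$ gives $|ND_{x^i}V^N|\le R$, so the truncation of $H$ has no effect.

Testing with $V^N\pm\gamma/t$ and letting $\gamma\downarrow0$ shows that every continuous viscosity solution equals $V^N$. In particular, $V^N$ is symmetric in $x^1,\dots,x^N$. This proves \eqref{lip} for $s=t$, because $\bd_1(m^N_{\bx},m^N_{\by})$ is the minimum of $\frac1N\sum_i|x^i-y^{\sigma(i)}|$ over permutations $\sigma$.

Finally, the Hamiltonian term is bounded by $C$, and the diffusion generated by $\cL^N$ moves each particle a mean distance of at most $\sqrt{2d(1+a_0)h}$ in time $h$. Duhamel's formula gives $|V^N(t,\bx)-V^N(t+h,\bx)|\le R\sqrt{2d(1+a_0)h}+Ch$.
\end{proof}

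We extend $V^N$ to all measures by $W^N(t,m)=\min_{\bx}\{V^N(t,\bx)+R\,\bd_1(m,m^N_{\bx})\}$. We will use only the following consequences of \eqref{lip}:
\begin{equation}\label{ext}
\begin{gathered}
W^N(t,m^N_{\bx})=V^N(t,\bx),\qquad|W^N(T,\cdot)-G|\le2R\eps_N,\\
|W^N(t,m)-W^N(s,m')|\le R\,\bd_1(m,m')+C|t-s|^{1/2}.
\end{gathered}
\end{equation}
We also set $\ov V^N(t,z,\bx)=V^N(t,x^1+z,\dots,x^N+z)$. For $t<T$ it satisfies
\begin{equation}\label{barV}
-\partial_t\ov V^N-a_0\Delta_z\ov V^N=\sum_i\Delta_{x^i}\ov V^N-\frac1N\sum_iH\big(x^i+z,ND_{x^i}\ov V^N,(m^N_{\bx})^z\big).
\end{equation}

\section{Existence as a limit of particle equations}

This section is not used in the proof of comparison. We argue by stability, as in \cite{DJS}, but smooth the test function with the Fourier mollification of Cecchin and Delarue \cite{CD}.

\begin{proof}[Proof of Theorem \ref{thm.exist}]
By \eqref{ext} and the Arzel\`a-Ascoli theorem, a subsequence of $(W^N)$ converges uniformly to a function $U$ with the stated regularity and $U(T,\cdot)=G$. By \eqref{sym}, it is enough to check the subsolution inequality. Let $\ov U-\Phi$ have a local maximum at $(t_0,z_0,m_0)$, with $0<t_0<T$. We may assume that it is strict, after adding to $\Phi$ the test function
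\[
|t-t_0|^2+\sum_{l=1}^d\sin^4\big(\pi(z-z_0)_l\big)+\sum_{j\ge1}2^{-j}\ip{e_j,m-m_0}^2,
\]
where $(e_j)$ is dense in the unit ball of $C^2(\T^d)$.

Let $E_n$ be the space of real trigonometric polynomials of mean zero and degree at most $n$ in each variable, and let $k_n\in1+E_n$ be the Fej\'er kernel. Choose a smooth probability density $\chi_n$ on $E_n$ supported in $\{\|\xi\|_\infty\le1/n\}$, and set
\[
\Phi_n(t,z,m)=\int_{E_n}\Phi(t,z,m_{n,\xi})\,\chi_n(\xi)\,d\xi,\qquad m_{n,\xi}=\big(1-\tfrac1n\big)k_n*m+\tfrac1n+\xi.
\]
The $m_{n,\xi}$ are probability densities, and they converge to $m$ uniformly in $m$ and $\xi$. Moreover,
\[
\frac{\delta\Phi_n}{\delta m}(t,z,m,\cdot)=\big(1-\tfrac1n\big)\int_{E_n}k_n*\frac{\delta\Phi}{\delta m}(t,z,m_{n,\xi},\cdot)\,\chi_n(\xi)\,d\xi.
\]
By uniform continuity, $\Phi_n$ and its derivatives $\partial_t$, $\Delta_z$, $D_m$ and $D_xD_m$ converge uniformly to those of $\Phi$. Translating the variable $\xi$ shows that $\Phi_n$ is a smooth function of finitely many Fourier coefficients of $m$, with bounds uniform in $(t,z)$. Hence \eqref{proj} applies to $\Phi_n$, and its last term is bounded by $M_n/N$ for some constant $M_n$.

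Let $n=n(N)\to\infty$ so slowly that $M_n/N\to0$. Since the maximum is strict and $\eps_N\to0$, along our subsequence $\ov V^N(t,z,\bx)-\Phi_n(t,z,m^N_{\bx})$ has local maxima at points for which $(t,z,m^N_{\bx})\to(t_0,z_0,m_0)$. At these points, \eqref{proj} and \eqref{barV} show that $\Phi_n$ satisfies \eqref{sub} with right-hand side $M_n/N$. Now let $N\to\infty$.
\end{proof}

\section{Comparison and convergence}\label{sec.comp}

The Hamiltonian enters through one estimate: for every $L>0$ there is $K_L$ such that
\begin{equation}\label{ham}
|\cH(z,\mu,\varphi)-\cH(z,\nu,\varphi)|\le K_L\big(1+|\varphi|_2\big)|\mu-\nu|_{-1}\qquad\text{if }|\varphi|_1\le L.
\end{equation}
Indeed, $x\mapsto H(x+z,D\varphi(x),\mu^z)$ has Lipschitz constant at most $C_H(1+2L)(1+|\varphi|_2)$, and replacing $\mu^z$ by $\nu^z$ changes it by at most $C_H(1+2L)\bd_1(\mu,\nu)$. So $K_L=2C_H(1+2L)$ works.

\subsection{The barrier}
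Fix $\eta\in(0,1)$. By the Arzel\`a-Ascoli theorem, there are smooth $f_1,\dots,f_n$, with $n\ge2$ and $|f_j|_1\le1$, such that every smooth $f$ with $|f|_1\le1$ is, up to a constant, uniformly within $\eta/2$ of some $f_j$. Put $\beta=\beta(\eta)=\eta^{-1}\log n$ and
\[
\rho_s(q)=\eta+\frac1\beta\log\sum_{j=1}^n\exp\big(\beta\ip{P_sf_j,q}\big),\qquad s\ge0.
\]
This lies between $\eta+\max_j\ip{P_sf_j,q}$ and $2\eta+\max_j\ip{P_sf_j,q}$. By the choice of the $f_j$ and \eqref{heat},
\begin{equation}\label{rho1}
\rho_0(q)\ge|q|_{-1},\qquad\rho_s(q)\le2\eta+\min\big\{|q|_{-1},\,s^{-1/2}|q|_{-2}\big\}\qquad(s\le1).
\end{equation}
The linear derivative of $\rho_s$ is a convex combination $g_s=\sum_jw_jP_sf_j$, with $w_j$ proportional to $\exp(\beta\ip{P_sf_j,q})$. Hence, for $s\le1$,
\begin{equation}\label{rho2}
\partial_s\rho_s(q)=\ip{\Delta g_s,q},\qquad|g_s|_1\le1,\qquad|g_s|_2\le s^{-1/2}.
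\end{equation}

Given $L>0$, fix $\tau=\tau(L)\in(0,1]$ with $K_{3L}(1+5L)\sqrt\tau\le L$. It does not depend on $\eta$. For $0\le\theta\le\tau$, define
\[
\Psi(\theta,q)=L\rho_\theta(q)+\frac L{\sqrt\tau}\int_0^\theta\rho_{\theta-r}(q)\frac{dr}{\sqrt r},\qquad
\psi:=\frac{\delta\Psi}{\delta q}=Lg_\theta+\frac L{\sqrt\tau}\int_0^\theta g_{\theta-r}\frac{dr}{\sqrt r}.
\]
Since the $f_j$ are smooth, $\Psi$ is continuous, $\psi$ is continuous with values in $C^2(\T^d)$, and $\partial_\theta\Psi$ is continuous for $\theta>0$.

\begin{lem}\label{lem.barrier}
Let $0<\theta\le\tau$ and $q=\mu-\nu$, and evaluate $\Psi$ and $\psi$ at $(\theta,q)$.
\begin{enumerate}[(i)]
\item $\Psi(0,q)\ge L|q|_{-1}$ and $\Psi\le6L\eta+L\min\{3|q|_{-1},\,5\theta^{-1/2}|q|_{-2}\}$.
\item $\partial_\theta\Psi-\ip{\Delta\psi,\mu-\nu}+\cH(z,\mu,\psi)-\cH(z,\nu,\psi)\ge0$ for every $z$.
\item If $\nu=m^N_{\bx}$, then $\Gamma(\by)=-\Psi(\theta,\mu-m^N_{\by})$ satisfies
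\[
ND_{y^i}\Gamma(\bx)=D\psi(x^i),\qquad\sum_i\Delta_{y^i}\Gamma(\bx)\ge\ip{\Delta\psi,\nu}-3L\beta/N.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The weights in $\Psi$ satisfy
\[
L+\frac L{\sqrt\tau}\int_0^\theta\frac{dr}{\sqrt r}\le3L,\qquad
\frac L{\sqrt\theta}+\frac L{\sqrt\tau}\int_0^\theta\frac{dr}{\sqrt{r(\theta-r)}}=\frac L{\sqrt\theta}+\frac{\pi L}{\sqrt\tau}\le\frac{5L}{\sqrt\theta}.
\]
So (i) follows from \eqref{rho1}, and \eqref{rho2} gives $|\psi|_1\le3L$ and $|\psi|_2\le5L/\sqrt\theta$. Differentiating in $\theta$, and then using the choice of $\tau$, we get
\[
\partial_\theta\Psi-\ip{\Delta\psi,q}=\frac L{\sqrt{\tau\theta}}\,\rho_0(q)\ge\frac{K_{3L}(1+5L)}{\sqrt\theta}\,|q|_{-1}\ge K_{3L}\big(1+|\psi|_2\big)|q|_{-1}.
\]
Together with \eqref{ham}, this is (ii). For (iii), apply \eqref{proj} to $m\mapsto-\rho_s(\mu-m)$, whose linear derivative is $g_s$. The last term in \eqref{proj} is
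\[
-\frac\beta N\Big\langle\sum_jw_j|DP_sf_j|^2-|Dg_s|^2,\ \nu\Big\rangle\ge-\frac\beta N.
\]
Now integrate against the weights.
\end{proof}

\subsection{Comparison with the particle equation}

\begin{prop}\label{prop.step}
Let $U$ be a subsolution, $0<t_1\le T$, $L>0$ and $c\in\R$. Suppose that
\[
U(t_1,\mu)-V^N(t_1,\bx)\le c+L|\mu-m^N_{\bx}|_{-1}\qquad\text{for all }\mu,\bx.
\]
Put $t_0=\max\{t_1-\tau(L),0\}$. Then, for $t_0<t\le t_1$ and all $\mu$, $\bx$,
\[
U(t,\mu)-V^N(t,\bx)\le c+\Psi(t_1-t,\mu-m^N_{\bx})+3L\beta/N.
\]
\end{prop}

\begin{proof}
Let $\kappa=3L\beta/N$ and $\gamma>0$. It suffices to show that
\begin{equation}\label{double}
\ov U(t,z,\mu)-\ov V^N(t,z,\bx)-\Psi(t_1-t,\mu-m^N_{\bx})-\kappa(t_1-t)-\frac\gamma{t-t_0}
\end{equation}
is at most $c$ on $(t_0,t_1]\times\T^d\times\cP\times(\T^d)^N$, for we may then take $z=0$ and $\gamma\downarrow0$. Suppose not. The function \eqref{double} is upper semicontinuous and tends uniformly to $-\infty$ as $t\downarrow t_0$. At $t=t_1$ it is at most $c$, by the hypothesis, translation invariance and Lemma \ref{lem.barrier}(i). So it has a maximum at a point $(t,z,\mu,\bx)$ with $t_0<t<t_1$. Write $\nu=m^N_{\bx}$, and evaluate all derivatives at this point.

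With $\bx$ frozen, the terms subtracted from $\ov U$ in \eqref{double} form a test function. Thus \eqref{sub} gives
\[
-\partial_t\ov V^N-a_0\Delta_z\ov V^N+\partial_\theta\Psi+\kappa+\frac\gamma{(t-t_0)^2}-\ip{\Delta\psi,\mu}+\cH(z,\mu,\psi)\le0.
\]
With $(t,z,\mu)$ frozen, $\bx$ minimizes $\ov V^N(t,z,\cdot)-\Gamma$. Thus \eqref{barV} and Lemma \ref{lem.barrier}(iii) give
\[
-\partial_t\ov V^N-a_0\Delta_z\ov V^N\ge\ip{\Delta\psi,\nu}-\kappa-\cH(z,\nu,\psi).
\]
Substituting the second inequality into the first, we obtain
\[
\partial_\theta\Psi-\ip{\Delta\psi,\mu-\nu}+\cH(z,\mu,\psi)-\cH(z,\nu,\psi)<0,
\]
which contradicts Lemma \ref{lem.barrier}(ii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.comp} and \ref{thm.conv}]
Take $L=R$ and $\tau=\tau(R)$. Suppose that $U^1(t_1,\cdot)\le W^N(t_1,\cdot)+c$. Since $W^N(t_1,\cdot)$ is $R$-Lipschitz, Proposition \ref{prop.step} applies. Given $m$, choose $\bx$ with $\bd_1(m,m^N_{\bx})\le\eps_N$. For $t_0<t\le t_1$, Lemma \ref{lem.barrier}(i) and \eqref{ext} yield
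\[
U^1(t,m)\le W^N(t,m)+c+4R\eps_N+6R\eta+3R\beta/N.
\]
We start from $t_1=T$ and $c=2R\eps_N$, and move backwards in steps of length $\tau/2$. At most $\lceil2T/\tau\rceil$ steps are needed, whatever $N$ and $\eta$ are. By \eqref{sym}, the same argument applies to $-U^2$, $-V^N$ and $-W^N$. Hence
\begin{equation}\label{sandwich}
U^1-\delta_N\le W^N\le U^2+\delta_N\quad\text{in }(0,T]\times\cP,\qquad
\delta_N:=C\inf_{0<\eta<1}\Big(\eps_N+\eta+\frac{\beta(\eta)}N\Big).
\end{equation}
Since $W^N$ is continuous, \eqref{sandwich} also holds at $(0,m)$ under \eqref{zero}. As $\delta_N\to0$, this proves Theorem \ref{thm.comp}. Solutions are continuous, so taking $U^1=U^2=U$ in \eqref{sandwich} proves Theorem \ref{thm.conv}.
\end{proof}

\begin{rmk}
One can choose the $f_j$ with $\log n\le C\eta^{-d}$ \cite{KT}, and $\eps_N\le CN^{-1/(d+2)}$ follows from \cite{FG}. Taking $\eta$ of order $N^{-1/(d+2)}$ in \eqref{sandwich} gives the rate $CN^{-1/(d+2)}$ in Theorem \ref{thm.conv}. We do not claim that it is sharp.
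\end{rmk}

\section{An application to regularity}\label{sec.reg}

\begin{proof}[Proof of Theorem \ref{thm.reg}]
Let $1\le\ell\le k$, and replace $|\cdot|_1$, $|\cdot|_2$, $|\cdot|_{-1}$, $|\cdot|_{-2}$ in Section \ref{sec.comp} by $|\cdot|_\ell$, $|\cdot|_{\ell+1}$, $|\cdot|_{-\ell}$, $|\cdot|_{-\ell-1}$. Estimate \eqref{ham} remains true, with another $K_L$. Indeed, a derivative of order at most $\ell$ of $H(x+z,D\varphi(x),\mu^z)$ is a sum of products in which $D^{\ell+1}\varphi$ occurs at most once and all other factors are bounded in terms of $|\varphi|_\ell$. The dependence on the measure is controlled by $|q|_{-k}\le|q|_{-\ell}$.

Apart from \eqref{ham}, the proofs of Lemma \ref{lem.barrier} and Proposition \ref{prop.step} used only \eqref{heat}, translation invariance, and the fact that the unit ball consists of $1$-Lipschitz functions. They therefore apply unchanged, with a time step $\tau_\ell(L)$.

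Suppose that $U(t_1,\cdot)$ is $L$-Lipschitz for $|\cdot|_{-\ell}$. By \eqref{sandwich}, Proposition \ref{prop.step} applies with $c=\delta_N$. Let $N\to\infty$ with $m^N_{\bx}\to\nu$, and then let $\eta\to0$. By Lemma \ref{lem.barrier}(i) and continuity,
\begin{equation}\label{gain}
|U(t,\mu)-U(t,\nu)|\le L\min\Big\{3|\mu-\nu|_{-\ell},\ \frac{5|\mu-\nu|_{-\ell-1}}{\sqrt{t_1-t}}\Big\}\qquad\text{if }0<t_1-t<\tau_\ell(L).
\end{equation}

We now use induction on $\ell$. Suppose that $\ell<k$ and that $U(t,\cdot)$ is $L$-Lipschitz for $|\cdot|_{-\ell}$ for all $t$; for $\ell=1$ this is Theorem \ref{thm.exist}. The first bound in \eqref{gain}, with index $\ell+1$ and $t_1=T$, gives a uniform Lipschitz constant for $|\cdot|_{-\ell-1}$ on some interval $(T-\sigma,T]$. The second, with index $\ell$ and $t_1=t+\min\{\sigma,\tau_\ell(L)/2\}$, gives one on $[0,T-\sigma]$. This proves the first assertion.

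Finally, let $a_0=0$ and $k\ge2$. Let $L$ be a uniform Lipschitz constant for $|\cdot|_{-2}$, build $\rho_0$ with $\ell=2$, and put $M=dL+\sup_{|p|\le L}|H|$. For fixed $(t_1,m)$ and $\gamma>0$, the function
\[
\Phi(t,\mu)=U(t_1,m)+L\rho_0(\mu-m)+M(t_1-t)+\gamma/t
\]
lies above $U$ at $t=t_1$. Its linear derivative satisfies $|\varphi|_2\le L$, so the test function $\Phi(t,\mu^z)$ violates \eqref{sub} everywhere. Hence $U\le\Phi$ on $(0,t_1]\times\cP$. Taking $\mu=m$ and $\gamma,\eta\to0$ gives $U(t,m)\le U(t_1,m)+M(t_1-t)$. The lower bound follows from \eqref{sym}.
\end{proof}

\begin{rmk}\label{rmk.time}
The first arXiv version of \cite{DJS} asserts Lipschitz continuity in time for all $a_0\ge0$, but it can fail when $a_0>0$. Take $H=0$ and $G(m)=|\ip{\sin2\pi x_1,m}|$, which satisfy the hypotheses for every $k$. By Theorem \ref{thm.conv} and the law of large numbers,
\[
U(T-h,\delta_0)=e^{-4\pi^2h}\,\E\big|\sin\big(2\pi\sqrt{2a_0h}\,Z\big)\big|,
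\]
where $Z$ is a standard Gaussian. This is of order $\sqrt h$, whereas $U(T,\delta_0)=0$.
\end{rmk}

\end{document}
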